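# A short proof of the Nag–Sullivan period theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nag and Sullivan's theorem says that the universal period mapping is an injective, equivariant, holomorphic immersion of universal Teichmüller space into the Siegel disc of $H^{1/2}$. We derive it from one instance of Stokes' formula. That formula shows that a boundary value problem for the Beltrami equation is a unitary operator plus a strict contraction that is linear in the Beltrami coefficient. The period matrix is read off from the inverse, so its existence, norm bound and holomorphy come together. No conformal welding, Faber polynomials, Grunsky inequalities or variational formula is needed.

## 1. The theorem

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary, and $\mathbb D^*=\{z\in\mathbb C:|z|>1\}$. Let $\mathcal H$ be the Hilbert space of complex functions $f=\sum f_nz^n$ on $\mathbb T$, modulo constants, with
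$$\|f\|^2=\sum |n|\,|f_n|^2<\infty .$$
Splitting into positive and negative frequencies gives $f=f_++f_-$ and $\mathcal H=W_+\oplus W_-$. The symplectic form and its associated Hermitian quadratic form are
$$S(f,g)=-i\sum nf_ng_{-n},\qquad q(f)=iS(f,\bar f)=\|f_+\|^2-\|f_-\|^2 .$$

The *Siegel disc* $\mathcal S$ is the open unit ball of the Banach space
$$\mathrm{Sym}=\{Z:W_+\to W_-\text{ bounded and linear}:\ S(Za,b)=S(Zb,a)\text{ for all }a,b\in W_+\}.$$
A point of $\mathcal S$ is identified with its graph in $\mathcal H$, and real symplectic operators act by moving graphs.

Let $QS$ be the group of quasisymmetric homeomorphisms of $\mathbb T$. Universal Teichmüller space $T(1)$ is the set of classes $[h]=\{m\circ h: m\text{ Möbius}\}$, $h\in QS$. Its complex structure is recalled in §3.

**Theorem** (Nag–Sullivan [NS, Theorem 7.1], with the results needed to define the map).

1. *For $h\in QS$, composition $f\mapsto f\circ h$ defines a bounded invertible operator $V_h$ on $\mathcal H$ that commutes with conjugation and preserves $S$. If $h$ has a $K$-quasiconformal extension to $\mathbb D$, then $\|V_h\|\le\sqrt K$.*
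2. *The subspace $V_hW_+$ is the graph of a point $\Pi[h]\in\mathcal S$ that depends only on $[h]$.*
3. *The period mapping $\Pi:T(1)\to\mathcal S$ is injective. It is equivariant: $\Pi[h\circ g]=V_g\Pi[h]$ for $g\in QS$.*
4. *$\Pi$ is holomorphic in the operator norm.*
5. *$\Pi$ is an immersion: at every point its derivative is injective with closed, complemented range. It is also a homeomorphism onto its image.*

## 2. Earlier proofs, and what is new

For smooth $h$ the map is due to Kirillov–Yuriev [KY] and Nag [N1]. Nag and Sullivan write $\Pi=\bar BA^{-1}$ in terms of the blocks of $V_h$. They deduce holomorphy from equivariance and a first variation at the origin, for which they refer to the smooth case. Differentiability in norm is delicate on this route, because $h\mapsto V_h$ is nowhere norm-continuous [LS, Theorem 1.1].

The first complete proof of holomorphy is credited in [RSS] to Takhtajan and Teo [TT]. They identify $\Pi$ with the Grunsky operator of a welding map and prove that this operator varies holomorphically. See also Shen [S1] and the work of Krushkal cited in [LS].

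The shortest treatment of the whole theorem that I know is the recent one of Liu and Shen [LS, §§3.1–3.2]. It compares with the present proof as follows.

| Step | In [LS] | Here |
|---|---|---|
| $V_h$ is bounded and symplectic | quoted from [NS] | proved in Step 3 |
| The period matrix exists | invertibility of $A$, quoted from [S2] | the Lemma and Step 3 |
| It equals the Grunsky operator | welding and Faber polynomials | not needed |
| Its norm is less than 1 | strict Grunsky inequality, quoted | the Lemma |
| It is holomorphic | holomorphy of the Grunsky operator, quoted | the Lemma |
| Immersion | Schwarzian recovered from the Grunsky series | Schwarzian recovered from one explicit solution |

**What is new is the proof, not the statement.** We construct the period matrix from a boundary value problem on the fixed disc, affine in $\mu$. In a suitable norm this problem is invertible by inspection. The resulting Lemma takes a few lines and uses no quasiconformal or univalent function theory. It replaces the passage through the Grunsky operator and the theorems quoted about it.

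Several ideas are borrowed:

- Solving the Beltrami equation by a Neumann series is classical [Ah, AIM]. Identity (1) below plays the role of the $L^2$ isometry of the Beurling transform. A resolvent formula for the Grunsky operator appears in [F, Lemma 6.13].
- Calderón [C] used analytic dependence of boundary data on a coefficient for the conductivity equation.
- The bound in the Lemma is, in other language, Kühnau's inequality [K]. Proving such bounds by an area computation is classical.
- Boundedness of $V_h$ comes from quasi-invariance of energy, as in [NS].
- The left inverse in Step 4 is the one in [LS, Lemma 3.6 and Proposition 3.7], verified here differently.

## 3. Background

Put $dA=dx\,dy/\pi$ and $L^2=L^2(\mathbb D,dA)$. Let $M$ be the open unit ball of $L^\infty(\mathbb D)$. We use the following textbook facts, none of which concerns $\mathcal H$ or $\Pi$.

**(A) Sobolev functions.** The space $X=W^{1,2}(\mathbb D)/\mathbb C$ is complete for the energy norm, whose square is
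$$D(u)=\|\partial u\|^2+\|\bar\partial u\|^2=\tfrac12\int_{\mathbb D}|\nabla u|^2\,dA .$$
Polynomials in $z,\bar z$ are dense in $X$. If $u$ is also continuous on $\overline{\mathbb D}$, the approximation can be made uniform as well. (Dilate, mollify, and apply Weierstrass' theorem in $C^1$.)

**(B) Quasiconformal maps** [Ah, AIM]. A $K$-quasiconformal map $w$ lies in $W^{1,2}_{\rm loc}$ and satisfies $\bar\partial w=\mu\,\partial w$ with $\|\mu\|_\infty<1$. It satisfies $\|dw\|^2\le KJ_w$ almost everywhere, where $J_w$ is the Jacobian, and it obeys the change of variables formula. Quasiconformal self-maps of $\mathbb D$ extend continuously to $\overline{\mathbb D}$, and their boundary maps are exactly the elements of $QS$. For each $\mu\in M$ there is a quasiconformal homeomorphism $F^\mu$ of $\mathbb C$ that has coefficient $\mu$ on $\mathbb D$ and is conformal on $\mathbb D^*$.

**(C) The manifold $T(1)$** [N2, Chapter 3]. Let $p:M\to T(1)$ send $\mu$ to the class of the boundary map of a quasiconformal self-map of $\mathbb D$ with coefficient $\mu$. Let $\mathcal B$ be the Banach space of holomorphic $\phi$ on $\mathbb D^*$ with finite norm $\sup(|\zeta|^2-1)^2|\phi(\zeta)|$. The complex structure of $T(1)$ is given by the global Bers chart
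$$\beta(p(\mu))=\operatorname{Sch}F^\mu|_{\mathbb D^*},\qquad \operatorname{Sch}F=\frac{F'''}{F'}-\frac32\Big(\frac{F''}{F'}\Big)^2,$$
whose image is open in $\mathcal B$. The map $p$ is holomorphic and has a holomorphic section near every point of $T(1)$.

## 4. Proof of the theorem

### Step 1. The identity

Let $u$ be a polynomial in $z,\bar z$. Write $\operatorname{tr}u=u|_{\mathbb T}\in\mathcal H$ and $u_\pm=(\operatorname{tr}u)_\pm$. Stokes' formula gives
$$\int_{\mathbb D}J_u\,dA=\frac1{2\pi i}\int_{\mathbb T}\bar u\,du=q(\operatorname{tr}u).$$
Since $J_u=|\partial u|^2-|\bar\partial u|^2$, this says
$$\boxed{\ \|\bar\partial u\|^2+\|u_+\|^2=\|\partial u\|^2+\|u_-\|^2.\ }\tag{1}$$

By subtracting a polynomial in $z$, we can make $u_+=0$ without changing $\bar\partial u$ or $u_-$. So (1) gives the first inequality below, and conjugation gives the second:
$$\|u_-\|\le\|\bar\partial u\|,\qquad \|u_+\|\le\|\partial u\|.\tag{2}$$

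By (A), the trace extends to a bounded map $X\to\mathcal H$, and (1) and (2) hold on all of $X$. For $u\in X$ continuous on $\overline{\mathbb D}$, the trace is still the restriction to $\mathbb T$.

**We now take the common value of the two sides of (1) as the squared norm of $X$.** It equals $\frac12(D(u)+\|\operatorname{tr}u\|^2)$, which by (2) lies between $D(u)/2$ and $D(u)$. So $X$ is a Hilbert space in this norm.

### Step 2. The period matrix

**Lemma.** *For $\mu\in M$, the traces of the solutions $u\in X$ of $\bar\partial u=\mu\,\partial u$ form the graph of an operator $Z_\mu:W_+\to W_-$. The map $\mu\mapsto Z_\mu$ is holomorphic in the operator norm, and $\|Z_\mu\|\le\|\mu\|_\infty$.*

*Proof.* Put $k=\|\mu\|_\infty$ and define
$$L_\mu:X\to L^2\oplus W_+,\qquad L_\mu u=(\bar\partial u-\mu\,\partial u,\ u_+).$$
By the left side of (1), $L_0$ is an isometry. Its range contains every pair consisting of a polynomial in $z,\bar z$ and a polynomial in $z$: integrate the first in $\bar z$, then correct by a polynomial in $z$. These pairs are dense, so $L_0$ is unitary.

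By the right side of (1), $\|L_\mu-L_0\|\le k<1$. Hence $L_\mu$ is invertible. Since $L_\mu$ is a continuous complex-affine function of $\mu$, its inverse is holomorphic in $\mu$.

Thus for each $a\in W_+$ there is exactly one solution with $u_+=a$, namely $u^\mu_a=L_\mu^{-1}(0,a)$. The operator
$$Z_\mu a=\big(L_\mu^{-1}(0,a)\big)_-$$
has the required graph and is holomorphic in $\mu$. Finally, (1) and (2) applied to $u=u_a^\mu$ give
$$\|a\|^2-\|Z_\mu a\|^2=\|\partial u\|^2-\|\mu\,\partial u\|^2\ge(1-k^2)\|\partial u\|^2\ge(1-k^2)\|a\|^2 .\qquad\square$$

### Step 3. Parts 1–4

Let $h\in QS$, and let $w$ be a $K$-quasiconformal extension with coefficient $\mu$.

**The operator $V_h$.** Let $f$ be a trigonometric polynomial and $P$ its harmonic extension, so that $D(P)=\|f\|^2$. The chain rule gives
$$|\nabla(P\circ w)|^2\le K\,(|\nabla P|^2\circ w)\,J_w,\qquad J_{P\circ w}=(J_P\circ w)\,J_w .$$
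Hence $P\circ w\in X$, and its trace is $f\circ h$. Integrating the two relations and using (2) and (1) respectively, we get
$$\|f\circ h\|^2\le K\|f\|^2,\qquad q(f\circ h)=q(f).$$
So composition extends to an operator $V_h$ of norm at most $\sqrt K$. It commutes with conjugation and preserves $q$, so by polarization it preserves $S$.

For every continuous $f\in\mathcal H$ we have $V_hf=f\circ h$, because the Fejér means of $f$ converge both uniformly and in $\mathcal H$. Therefore
$$V_gV_h=V_{h\circ g}\tag{3}$$
on trigonometric polynomials, and hence on $\mathcal H$. In particular $V_h$ is invertible. This proves part 1.

**The graph.** We claim that
$$V_hW_+=\operatorname{graph}Z_\mu.\tag{4}$$
If $P$ is a polynomial in $z$, then $P\circ w$ solves $\bar\partial u=\mu\,\partial u$. Since the graph is closed, it contains $V_hW_+$.

Conversely, write an element of the graph as $V_hf$. Then $V_hf_-=V_hf-V_hf_+$ also lies in the graph, on which $q\ge0$ by the Lemma. So $0\le q(V_hf_-)=-\|f_-\|^2$, and $f\in W_+$. This proves (4).

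The form $S$ vanishes on $W_+$, hence on $V_hW_+$. So for $a,b\in W_+$,
$$0=S(a+Z_\mu a,\ b+Z_\mu b)=S(Z_\mu a,b)-S(Z_\mu b,a).$$
Thus $Z_\mu\in\mathcal S$. For a Möbius map $m$, (4) with $\mu=0$ gives $V_mW_+=W_+$. By (3), $V_hW_+$ then depends only on $[h]$. This proves part 2.

**Equivariance and injectivity.** Equivariance follows at once from (3). Suppose $\Pi[h_1]=\Pi[h_2]$, and put $g=h_1\circ h_2^{-1}$. Then $V_gW_+=W_+$, so both $g=V_gz$ and $g^{-1}=V_g^{-1}z$ lie in $W_+$. Their Poisson integrals are therefore holomorphic self-maps of $\mathbb D$, continuous on $\overline{\mathbb D}$. They are mutually inverse on $\mathbb T$, hence on $\mathbb D$. So $g$ is Möbius, which proves part 3.

**Holomorphy.** By (4), $\Pi(p(\mu))=Z_\mu$. Locally, $\Pi$ is therefore a holomorphic section of $p$ followed by the holomorphic map of the Lemma. This proves part 4.

### Step 4. Part 5

For $\zeta\in\mathbb D^*$ let $c_\zeta(z)=1/(\zeta-z)$. As an element of $W_+$ this is $\sum_{n\ge1}\zeta^{-n-1}z^n$. It depends holomorphically on $\zeta$, and
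$$\|c_\zeta\|^2=\sum_{n\ge1}n|\zeta|^{-2n-2}=(|\zeta|^2-1)^{-2}.$$
Since $|S(f,g)|\le\|f\|\,\|g\|$, the formula
$$(RZ)(\zeta)=6i\,S(Zc_\zeta,c_\zeta)$$
defines a linear map $R:\mathrm{Sym}\to\mathcal B$ of norm at most $6$.

Regard $g\in W_-$ as the holomorphic function $\sum_{n\ge1}g_{-n}z^{-n}$ on $\mathbb D^*$. The definition of $S$ gives $iS(g,c_\zeta)=g'(\zeta)$. Hence $(RZ)(\zeta)=6(Zc_\zeta)'(\zeta)$.

Fix $\mu$ and $\zeta$, write $F=F^\mu$, and put
$$u(z)=\frac{F'(\zeta)}{F(\zeta)-F(z)},\qquad \rho(z)=u(z)-c_\zeta(z).$$
Since $F(\zeta)\notin F(\overline{\mathbb D})$, the function $u$ is continuous on $\overline{\mathbb D}$, lies in $X$, and solves $\bar\partial u=\mu\,\partial u$ on $\mathbb D$.

Near $\zeta$, put $t=z-\zeta$ and write
$$F(z)-F(\zeta)=F'(\zeta)\,(t+\alpha t^2+\gamma t^3+\cdots),\qquad \alpha=\frac{F''(\zeta)}{2F'(\zeta)},\quad \gamma=\frac{F'''(\zeta)}{6F'(\zeta)}.$$
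Then
$$\rho(z)=\alpha+(\gamma-\alpha^2)\,t+O(t^2),\qquad 6(\gamma-\alpha^2)=\operatorname{Sch}F(\zeta).$$
So $\rho$ is holomorphic on $\mathbb D^*$. It is continuous up to $\mathbb T$ and tends to $0$ at infinity. Its Fourier series on $\mathbb T$ is therefore its Laurent series, which has only negative powers.

Hence $u_+=c_\zeta$ and $u_-=\rho$. By the Lemma $Z_\mu c_\zeta=\rho$, so $(RZ_\mu)(\zeta)=6\rho'(\zeta)=\operatorname{Sch}F(\zeta)$. That is,
$$R\circ\Pi=\beta .$$

Differentiating in the chart $\beta$ gives $R\circ d\Pi=\mathrm{id}_{\mathcal B}$ at every point. So $d\Pi$ is injective, and its range is the range of the bounded projection $d\Pi\circ R$. That range is closed and complemented. Finally, $\beta^{-1}\circ R$ is a continuous inverse of $\Pi$ on its image. This proves part 5 and the theorem. $\blacksquare$

## 5. Complements

Nothing in this section is needed for the theorem. It recovers the formulas and the converse that accompany the theorem in [NS].

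**The operators of [NS].** For discontinuous $f\in\mathcal H$ with harmonic extension $U$, the composite $f\circ h$ in [NS] is the boundary function of $U\circ w$. The partial sums $P_n$ of $U$ converge locally uniformly, and $P_n\circ w$ is Cauchy in $X$ by Step 3. So $U\circ w\in X$, and its trace is our $V_hf$.

The blocks of $V_h$ in [NS] are $Af=(V_hf)_+$ and $\bar Bf=(V_hf)_-$ for $f\in W_+$. Equation (4) says that $A$ is invertible and $Z_\mu=\bar BA^{-1}$.

**The Rauch formula.** Polarizing (1) gives, for $u,v\in X$,
$$\int_{\mathbb D}(\partial u\,\bar\partial v-\bar\partial u\,\partial v)\,dA=iS(\operatorname{tr}u,\operatorname{tr}v).$$
Take $u=u_a^\mu$ and $v=u_b^\lambda$. Use the symmetry of $Z_\lambda$, and $iS(g,b)=-\langle g,\bar b\rangle$ for $g\in W_-$ and $b\in W_+$. The result is the exact formula
$$\langle (Z_\mu-Z_\lambda)a,\bar b\rangle=\int_{\mathbb D}(\mu-\lambda)\,\partial u_a^\mu\,\partial u_b^\lambda\,dA .$$
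Now put $\lambda=0$, $\mu=t\nu$, $a=z^s/\sqrt s$ and $b=z^r/\sqrt r$. Dividing by $t$ and letting $t\to0$ gives the variational formula of [NS]:
$$(d\Pi[\nu])_{rs}=\frac{\sqrt{rs}}{\pi}\int_{\mathbb D}\nu(z)\,z^{r+s-2}\,dx\,dy .$$

**The converse to part 1** [NS, Theorem 3.1]. *Let $h$ be an orientation-preserving homeomorphism of $\mathbb T$ such that $f\circ h\in\mathcal H$ for all continuous $f\in\mathcal H$. Then $h\in QS$.* The following argument is Zinsmeister's, as given in [NS], with a closed graph step added. I claim no simplification of it.

The closed graph theorem gives $\|f\circ h\|\le C(\|f\|+\|f\|_\infty)$ for continuous $f\in\mathcal H$. After a rotation and a Cayley transform, $h$ is an increasing homeomorphism of $\mathbb R$. The norm is then given by Douglas' classical formula
$$4\pi^2\|f\|^2=\iint_{\mathbb R^2}\frac{|f(y)-f(y')|^2}{(y-y')^2}\,dy\,dy'.$$
Fix $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,0]$ and to $0$ on $[1,\infty)$. For $x\in\mathbb R$ and $t>0$, the function $f(y)=\varphi((y-x)/t)$ has the same two norms as $\varphi$.

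Let $x_1<x_2<x_3$ be the preimages of $x-t,\ x,\ x+t$ under $h$. Then $f\circ h$ equals $1$ on $[x_1,x_2]$ and $0$ on $[x_3,\infty)$. Hence
$$\log\frac{x_3-x_1}{x_3-x_2}=\int_{x_1}^{x_2}\!\int_{x_3}^\infty\frac{dy\,dy'}{(y-y')^2}\le4\pi^2\|f\circ h\|^2\le C',$$
with $C'$ independent of $x$ and $t$. Reflecting $\varphi$ bounds $(x_3-x_1)/(x_2-x_1)$ in the same way. So $h^{-1}$ is quasisymmetric, and therefore so is $h$. $\square$
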